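# A short proof of the relaxation-time asymptotics of the East model on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chleboun, Faggionato and Martinelli proved that the East model on $\mathbb Z^d$ with vacancy density $q=2^{-\theta}$ has relaxation time $2^{(1+o(1))\theta^2/(2d)}$ as $q\downarrow0$. We give a short, self-contained proof that treats all $d\ge1$ at once. In a separate section we refine it to find the second-order term of the exponent, $\frac{d+1}{2d}\theta\log_2\theta$.

## 1. Introduction

We identify a configuration with its set of vacancies $V\subset\mathbb Z^d$. Under $\pi$, sites are vacant independently with probability $q$. Let $c_x$ be the indicator that $x-e\in V$ for some standard basis vector $e$. The East model has Dirichlet form
$$\mathcal D(f)=\sum_{x\in\mathbb Z^d}\pi(c_x\operatorname{Var}_xf),$$
where $\operatorname{Var}_x$ is the variance over the state of $x$. Its relaxation time $T_d(q)$, the inverse spectral gap, is the least constant such that $\operatorname{Var}f\le T_d(q)\,\mathcal D(f)$ for all local functions $f$.

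Throughout, $\theta=\log_2(1/q)$ and $q$ is small. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $d$.

**Theorem 1.** *For every $d\ge1$,*
$$\frac{\theta^2}{2d}-C\theta\ \le\ \log_2T_d(q)\ \le\ \frac{\theta^2}{2d}+\theta\log_2\theta+C\theta .$$
*In particular, $T_d(q)=2^{(1+o(1))\theta^2/(2d)}=T_1(q)^{(1+o(1))/d}$ as $q\downarrow0$.*

### Previous results

For $d=1$, the leading order is due to Aldous and Diaconis [1] (lower bound) and to Cancrini, Martinelli, Roberto and Toninelli [2] (upper bound). It is also known that $\log_2T_1=\theta^2/2+\theta\log_2\theta+O(\theta)$; see [3] and [4, (2.7)].

For $d\ge2$, the last sentence of Theorem 1 is the main theorem of Chleboun, Faggionato and Martinelli [4, Theorem 1]. Their proof gives
$$\frac{\theta}{d}\log_2\theta-O(\theta)\ \le\ \log_2T_d(q)-\frac{\theta^2}{2d}\ \le\ O(\theta^{3/2}).\tag{1}$$

Their lower bound uses a vacancy-removal procedure, two structural lemmas, a box-growing algorithm and a count of its outputs. Their upper bound starts from sharp one-dimensional estimates. It combines them with a spanning-tree comparison, a block dynamics and an auxiliary "Knight chain" to obtain a renormalisation map for the constant in the exponent. This map is then iterated towards its fixed point.

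Couzinié and Martinelli [5] extend the same renormalisation scheme, and the monograph [6] refers to the literature for $d\ge2$. I know of no different proof for $d\ge 2$.

### What is new

Sections 2 and 3 contain the whole proof of Theorem 1. They use no previous result on the East model, not even for $d=1$.

* **Lower bound.** As in [3, 4], the test function is defined by removing vacancies. We do this in dyadic rounds and along a total order. The structural analysis then reduces to one observation: an isolated cluster collapses to its first point.
* **Upper bound.** We sum a two-block inequality over all translates of a pair of dyadic cubes. This gives a single recursion, at fixed $q$, which produces the constant $1/(2d)$ directly. No auxiliary chain, boundary condition or fixed-point analysis is needed.

The two-block inequality is a form of the one behind the bisection method of [2]. The last step uses the martingale argument of Martinelli and Toninelli [7]. Both are proved below in a few lines.

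The method also closes the gap in (1). To my knowledge, the following is new for $d\ge2$. It is proved in Section 4 and is not needed for Theorem 1.

**Theorem 2.** *For every $d\ge1$,*
$$\log_2T_d(q)=\frac{\theta^2}{2d}+\frac{d+1}{2d}\,\theta\log_2\theta+O(\theta).$$

### Notation

Let $\mathbb N=\{0,1,\dots\}$ and let $\prec$ be the lexicographic order on $\mathbb Z^d$. It is a total order, and $x-v\prec x$ for $v\in\mathbb N^d\setminus\{0\}$. Both bounds come from the product
$$P_n=\prod_{k=0}^{n-1}\frac1{q2^{dk}}=2^{n\theta-d\binom n2},$$
which is the cost of finding one vacancy at each of $n$ dyadic scales. Note that
$$\log_2P_n=\frac{\theta^2}{2d}+O(\theta)\qquad\text{if } n=\frac\theta d+O(1).\tag{2}$$

## 2. The lower bound

In this section distances are in the sup norm. We thin out $V_0=V$ in rounds $k=0,1,\dots$. In round $k$, a vacancy is eliminated if there is an earlier one within distance $2^k$:
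$$V_{k+1}=\{x\in V_k:\ \text{no }y\in V_k\text{ has }y\prec x\text{ and }|x-y|_\infty\le2^k\}.$$
A legal flip can change the outcome only if there is a vacancy at every scale around it.

**Lemma 3.** *Let $z,z-e\in V$, where $e$ is a basis vector, and let $V'=V\setminus\{z\}$. If $V_n\ne V'_n$, there are distinct $z_0,\dots,z_{n-1}\in V'$ with $|z_k-z|_\infty\le2^{k+1}$.*

*Proof.* We build sets $\{z-e,z\}=K_0\subset K_1\subset\dots\subset K_n\subset V$ with $\operatorname{diam}K_k\le2^k$, adding one point at a time. Given $K=K_k$ with $k<n$, it suffices to find a point $z_k\in V\setminus K$ within distance $2^k$ of $K$.

Suppose there is none. Then $K$ and $V\setminus K$ do not interact in rounds $0,\dots,k$, so $V\setminus K$ evolves in the same way with or without $z$. The first point $a$ of $K$ survives these rounds, and in round $k$ it eliminates whatever else remains of $K$. Since $z-e\prec z$, we have $a\ne z$, so $K\setminus\{z\}$ also collapses to $\{a\}$. Hence $V_{k+1}=V'_{k+1}$ and $V_n=V_n'$, a contradiction. ∎

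Take $n=\lfloor\theta/d\rfloor-2$ and $\mathcal A=\{V:0\in V_n\}$. Since $1+2+\dots+2^{n-1}<2^n$, this event depends only on the cube $\Lambda=\{|x|_\infty<2^n\}$. Also $q|\Lambda|\le q2^{d(n+1)}\le1/2$.

The event $\mathcal A$ requires the origin to be vacant, and it occurs if the origin is the only vacancy in $\Lambda$. So $q/2\le\pi(\mathcal A)\le q$, and
$$\operatorname{Var}\mathbf 1_{\mathcal A}\ge q/4 .$$

Next, $c_z\operatorname{Var}_z\mathbf 1_{\mathcal A}$ is at most $q$. It vanishes unless $z\in\Lambda$ and $V\cup\{z\}$ satisfies the hypotheses of Lemma 3. There are at most $2^{d(k+3)}$ possible positions for $z_k$, so a union bound gives
$$\mathcal D(\mathbf 1_{\mathcal A})\le q\,|\Lambda|\prod_{k=0}^{n-1}q2^{d(k+3)}\le \frac{q\,2^{d(4n+1)}}{P_n}.$$
Thus $T_d(q)\ge2^{-O(n)}P_n$. By (2), this is the lower bound in Theorem 1.

## 3. The upper bound

Fix a local function $f$, and let $\|\cdot\|$ be the norm of $L^2(\pi)$. For $A\subset\mathbb Z^d$, let $\pi_A$ be the average over the sites of $A$, let $Q_A=1-\pi_A$, and let $\chi_A$ be the indicator that $A$ contains a vacancy. The operators $\pi_A,Q_A$ are commuting orthogonal projections. They commute with multiplication by $\chi_B$ when $A\cap B=\emptyset$.

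For disjoint finite sets $A,B$, put
$$[A\to B]=\|\chi_AQ_Bf\|^2=\pi(\chi_A\operatorname{Var}_Bf).$$

**Lemma 4.** *All sets below are finite, and $0<p\le\pi(\chi_I)$.*

**(a)** *For every $g\in L^2(\pi)$,*
$$p\|\pi_Ig\|^2\le2\|\chi_Ig\|^2+2(1-p)\|Q_Ig\|^2.$$

**(b)** *If $A,I,B$ are pairwise disjoint, then*
$$[A\to B]\le\frac2p\big([A\to I]+[I\to B]\big).$$

**(c)** *If $A\subset\bigcup_iA_i$ and $B\subset\bigcup_jB_j$, and the two unions do not meet, then*
$$[A\to B]\le\sum_{i,j}[A_i\to B_j].$$

*Proof.* (a) We may assume $p=\pi(\chi_I)$. Then
$$p\,\pi_Ig=\pi_I(\chi_Ig)-\pi_I\big((\chi_I-p)Q_Ig\big).$$
By Cauchy–Schwarz, the two terms on the right have norms at most $\sqrt p\,\|\chi_Ig\|$ and $\sqrt{p(1-p)}\,\|Q_Ig\|$. Square and divide by $p$.

(b) Let $g=\chi_AQ_Bf$. Adding $p\|Q_Ig\|^2$ to both sides of (a) gives $p\|g\|^2\le2\|\chi_Ig\|^2+2\|Q_Ig\|^2$. Now $\|\chi_Ig\|^2\le[I\to B]$ and $\|Q_Ig\|^2=\|Q_B\chi_AQ_If\|^2\le[A\to I]$.

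(c) Since the projections commute, $Q_B\le1-\prod_j\pi_{B_j}\le\sum_jQ_{B_j}$ as quadratic forms. Apply this to $\chi_Af$, and then use $\chi_A\le\sum_i\chi_{A_i}$. ∎

Consider the dyadic cubes $B_k(x)=2^kx+\{0,\dots,2^k-1\}^d$. For $v\in\mathbb N^d\setminus\{0\}$, define
$$E_k(v)=\sum_{x\in\mathbb Z^d}[B_k(x-v)\to B_k(x)].$$
Only finitely many terms are nonzero. A set of $m$ sites contains a vacancy with probability
$$1-(1-q)^m\ge \frac{qm}{1+qm}.\tag{3}$$
So we may apply Lemma 4(b), with $I=B_k(x-w)$ and $p=p_k:=q2^{dk}/(1+q2^{dk})$, to each term of $E_k(v+w)$. This gives
$$E_k(v+w)\le\frac2{p_k}\big(E_k(v)+E_k(w)\big),\qquad v,w\in\mathbb N^d\setminus\{0\}.\tag{4}$$

We compare $E_0$ with $\mathcal D(f)$, then $E_{k+1}$ with $E_k$, and finally $\operatorname{Var}f$ with $E_n$.

**Step 1: the bottom scale.** For a basis vector $e$, we have $E_0(e)\le\mathcal D(f)$. Any $w\in\mathbb N^d$ with $2\le|w|_1\le2^j$ is a sum of two nonzero vectors in $\mathbb N^d$ of $\ell^1$-norm at most $2^{j-1}$. Since $p_0\ge q/2$, induction using (4) gives
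$$E_0(w)\le(8/q)^{\lceil\log_2|w|_1\rceil}\,\mathcal D(f).\tag{5}$$

**Step 2: changing scale.** Let all coordinates of $v$ be at least $2$. By Lemma 4(c),
$$E_{k+1}(v)\le\sum_x\sum_{a,b\in\{0,1\}^d}[B_k(2x-2v+a)\to B_k(2x+b)]\le\sum_{u\in\{-1,0,1\}^d}E_k(2v+u).$$
The second inequality holds because $(x,a,b)\mapsto(2x+b,\,b-a)$ is injective. Writing $2v+u=v+(v+u)$ and using (4), we get the recursion
$$E_{k+1}(v)\le\frac{4\cdot3^d}{p_k}\max_{u\in\{-1,0,1\}^d}E_k(v+u).\tag{6}$$

Apply (6) $n$ times, starting from $v^*=(n+1,\dots,n+1)$ at level $n$. Each coordinate changes by at most one per step. So every application is valid, and we end in $\{1,\dots,2n+1\}^d$, where (5) applies. If $q2^{d(n-1)}\le3$, then $1/p_k\le4/(q2^{dk})$ for all $k<n$, and therefore
$$E_n(v^*)\le(16\cdot3^d)^n\,P_n\,(8/q)^{\lceil\log_2(2dn+d)\rceil}\,\mathcal D(f).\tag{7}$$

**Step 3: the top scale.** Let $n$ be the least integer with $q2^{dn}\ge3$, so that $p_n\ge3/4$. We claim that
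$$\operatorname{Var}f\le8E_n(v)\qquad\text{for every }v\in\mathbb N^d\setminus\{0\}.\tag{8}$$
In this step, a subscript $x$ stands for the cube $B_n(x)$, and $\pi_{\prec x}$ averages over all cubes with index before $x$. The functions $Q_x\pi_{\prec x}f$ are orthogonal, and their sum telescopes to $f-\pi(f)$. Hence the numbers $\alpha_x=\|Q_x\pi_{\prec x}f\|^2$ sum to $\operatorname{Var}f$.

Fix $x$ and put $y=x-v\prec x$. Let $g$ be the average of $Q_xf$ over all cubes with index before $x$, except the cube with index $y$. Since projections are contractions,
$$\|\pi_yg\|^2=\alpha_x,\qquad\|Q_yg\|^2\le\alpha_y,\qquad\|\chi_yg\|^2\le[B_n(y)\to B_n(x)].$$
Lemma 4(a) with $p=3/4$ gives
$$\tfrac34\alpha_x\le2\,[B_n(x-v)\to B_n(x)]+\tfrac12\alpha_{x-v}.$$
Summing over $x$ proves (8).

Since $n=\theta/d+O(1)$, the estimates (2), (7) and (8) give $\log_2T_d(q)\le\theta^2/(2d)+\theta\log_2\theta+O(\theta)$. **This completes the proof of Theorem 1.** ∎

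**Remark (finite boxes).** The same proof gives [4, (2.8)]. Consider a cube of side $L\in(2^{m-1},2^m]$ with all outside sites vacant, where $m\to\infty$. Its relaxation time is $P_m^{1+o(1)}$ if $m\le\theta/d$, and $2^{(1+o(1))\theta^2/(2d)}$ otherwise.

For the lower bound, centre the test function of Section 2 in the cube and take $n=\min(m,\lfloor\theta/d\rfloor)-2$.

For the upper bound, Section 3 uses only that sites are independent and vacant with probability *at least* $q$. It therefore applies when the outside sites are surely vacant, which settles the case $m>\theta/d$. If $m\le\theta/d$, place the cube inside $B_m(0)$. Then $\operatorname{Var}f=E_m(v^*)$, and (7) gives the bound $P_m2^{O(\theta\log m)}=P_m^{1+o(1)}$. We do not treat the results of [4] on minimal boundary conditions and hitting times.

## 4. The second-order term

We prove Theorem 2 by running both arguments with the Euclidean norm $|\cdot|$. The coefficient comes from the fact that a cap of depth $1/n$ in the unit ball has volume of order $n^{-(d+1)/2}$.

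### 4.1 Lower bound

As in [4], we now use every possible radius. Run the elimination of Section 2 with Euclidean radii $1,\sqrt2,\sqrt3,\dots$. Let $r(x)$ be the radius of the round in which $x$ is eliminated. Set $r(x)=\infty$ if $x$ survives forever, and $r(x)=0$ if $x\notin V$. Then $r(x)$ depends only on the sites $\preceq x$, and
$$r(x)=\min\{|x-y|:\ y\prec x,\ r(y)\ge|x-y|\}\qquad(x\in V),\tag{9}$$
with $\min\emptyset=\infty$.

Let $n=\lfloor\theta/d\rfloor-2$ and $\mathcal A=\{r(0)\ge2^n\}$. This event involves fewer than $4^n$ rounds, so it depends only on the sites within distance $8^n$ of the origin. As before, $\operatorname{Var}\mathbf 1_{\mathcal A}\ge q/4$. The next lemma is a Euclidean version of the growth procedure in [4, Section 4.2].

**Lemma 5.** *Let $z,z-e\in V$, and suppose exactly one of $V$ and $V'=V\setminus\{z\}$ is in $\mathcal A$. Starting from $(a,b)=(z-e,z)$, one can make $n$ successive moves of the following kind: replace $a$ by an earlier point of $V$, or $b$ by a later point of $V$, at distance at most $|b-a|$ from the point replaced.*

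*Proof.* Let $r,r'$ correspond to $V,V'$, and put $r^-=\min(r,r')$ and $r^+=\max(r,r')$. Call $x$ a *discrepancy* if $r(x)\ne r'(x)$. All discrepancies lie in $V$. The origin is one, and $r^+(0)\ge2^n$.

If $x\ne z$ is a discrepancy, then (9) holds at $x$ for both $r$ and $r'$. A minimiser $y\prec x$ for the smaller value satisfies
$$r^-(y)<|x-y|=r^-(x)\le r^+(y).$$
So $y$ is a discrepancy with a smaller value of $r^-$. Starting from the origin, this descent must stop, and it can stop only at $z$. We obtain points $z=b_0\prec\dots\prec b_J=0$ of $V$ with $|b_{j+1}-b_j|\le r^+(b_j)$.

We keep $b$ on this chain. A move at most doubles $|b-a|$, so $|b-a|<2^n$ before each of the first $n$ moves. If $r(a)\le|b-a|$, replace $a$ by a vacancy that eliminates it. Otherwise $r'(a)=r(a)>|b-a|$, because $a\prec z$. Then (9) gives $r^+(b)\le|b-a|<2^n$. Thus $b\ne0$, and we replace $b$ by its successor on the chain. ∎

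Each move reveals a new vacancy, and changes $v=b-a\ne0$ to $v+\xi\neq0$ with $|\xi|\le|v|$. Let $N_k(v)$ be the number of sequences of $k$ such changes in $\mathbb Z^d\setminus\{0\}$, starting from $v$. The moves are determined by $z$, $e$, this sequence and $n$ binary choices. The union bound of Section 2 therefore gives
$$\mathcal D(\mathbf 1_{\mathcal A})\le2^{O(n)}q^{n+1}N_n(e_1).\tag{10}$$

Put $R=|v|+1$. We claim that for all $m\ge1$,
$$\sum_{\xi\in\mathbb Z^d,\ |\xi|\le|v|}(|v+\xi|+1)^m\le C\,2^m\,m^{-(d+1)/2}R^{m+d}.\tag{11}$$
To see this, let $h=|v|-\xi\cdot v/|v|\in[0,2|v|]$. Then $\xi$ is within distance $\sqrt{2|v|h}$ of the line $\mathbb Rv$, and
$$|v+\xi|^2\le4|v|^2-2|v|h\le(2|v|-h/2)^2.$$
For an integer $j\ge1$, the points with $j-1\le h<j$ thus lie in a cylinder of height $1$ and radius $\sqrt{2Rj}$. There are at most $C(Rj)^{(d-1)/2}$ of them, and each satisfies
$$|v+\xi|+1\le2R-j/2\le2R\exp(-j/(4R)).$$
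Now (11) follows from the bound $\sum_{j\ge1}j^{(d-1)/2}\exp(-sj)\le Cs^{-(d+1)/2}$, valid for all $s>0$, with $s=m/(4R)$.

Starting from $N_1(v)\le(2R)^d$ and using (11) with $m=dk$, induction gives
$$N_k(v)\le C^k\,2^{d\binom k2}\,((k-1)!)^{-(d+1)/2}R^{dk}.$$
By (10), $T_d(q)\ge2^{-O(n)}P_n\,(n!)^{(d+1)/2}$. Since $\log_2n!=(\theta/d)\log_2\theta+O(\theta)$, this is the lower bound in Theorem 2.

### 4.2 Upper bound

In Step 2, the displacement vector drifted by $O(n)$ in $n$ steps. Steps of length $\sqrt n$ give the same total drift, provided each is nearly orthogonal to the drift accumulated so far. This allows blocks larger by a factor $\nu=n^{(d-1)/2}$. Their shape is modelled on the Macbeath regions of a ball.

Take $n$ as in Step 3 and $v=(6n,\dots,6n)$. For $y\in\mathbb R^d$ with $|y|\le3n$, let
$$M_y=\{u\in\mathbb R^d:\ |u|\le\sqrt n,\ |u\cdot y|\le n\}.$$
Inside a bracket $[\,\cdot\to\cdot\,]$, a subset of $\mathbb R^d$ stands for its lattice points. Define
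$$F(w,M)=\int_{\mathbb R^d}[x-w+M\to x+M]\,dx,\qquad G_k=\sup_{|y|^2\le8n(n-k)}F\big(2^k(v+y),2^kM_y\big)$$
for $0\le k\le n$. At level $k$, all displacements below have coordinates at least $3n2^k$, while all blocks have diameter $O(2^k\sqrt n)$. So the disjointness conditions of Lemma 4 hold for small $q$.

**Changing scale.** The set $M_y$ contains a rotated box with one side of length $c$ and $d-1$ sides of length $c\sqrt n$. Hence there is $k_0=k_0(d)$ such that, for $k\ge k_0$, every translate of $2^kM_y$ contains at least $c2^{dk}\nu$ lattice points.

Let $k_0\le k<n$ and $|y|^2\le8n(n-k-1)$. Take a maximal $\frac16$-separated set $\{u_i\}\subset M_y$ for the norm with unit ball $M_y$. By comparing volumes, it has at most $13^d$ points, and the sets $u_i+\frac16M_y$ cover $M_y$. For $y'=y+u_j-u_i$, the definition of $M_y$ gives
$$|y'|^2\le|y|^2+8n,\qquad |u\cdot y'|\le3n\quad\text{for all }u\in M_y.$$
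So $y'$ is admissible in $G_k$, and $\frac13M_y\subset M_{y'}$. By Lemma 4(c) and a translation of $x$,
$$F\big(2^{k+1}(v+y),2^{k+1}M_y\big)\le\sum_{i,j}F\big(2^{k+1}(v+y'),2^kM_{y'}\big).$$
Apply Lemma 4(b) and (3) to each integrand on the right, taking for $I$ the translate of $2^kM_{y'}$ halfway between the two blocks. This gives
$$G_{k+1}\le C\max\Big\{1,\frac1{q2^{dk}\nu}\Big\}\,G_k .$$
For $k<n$, the quantity $q2^{dk}\nu$ is at most $3\nu$, and it exceeds $1$ for only $O(\log n)$ values of $k$. Therefore
$$G_n\le2^{O(n)}P_n\,\nu^{-n}\,G_{k_0}.\tag{12}$$

**The bottom scale.** Splitting both blocks into single sites by Lemma 4(c), we get
$$F(w,M)\le\operatorname{vol}(M)\sum_{w'\in\mathbb Z^d\cap(w+M-M)}E_0(w').$$
At level $k_0$, the volume and the number of terms are $n^{O(1)}$, and each $w'$ has positive coordinates of size $O(n)$. By (5),
$$G_{k_0}\le2^{\theta\log_2\theta+O(\theta)}\,\mathcal D(f).\tag{13}$$

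**The top scale.** The set $M_0$ is the ball of radius $\sqrt n\ge\sqrt d$. For $z\in\mathbb Z^d$ and $x\in2^nz+[0,1)^d$, we have $B_n(z)\subset x+2^nM_0$, and hence $B_n(z-v)\subset x-2^nv+2^nM_0$. By Lemma 4(c) and (8),
$$G_n\ge E_n(v)\ge\tfrac18\operatorname{Var}f.$$

Combining this with (2), (12) and (13) gives
$$\log_2T_d(q)\le\frac{\theta^2}{2d}+\theta\log_2\theta-\frac{d-1}2\,n\log_2n+O(\theta)=\frac{\theta^2}{2d}+\frac{d+1}{2d}\,\theta\log_2\theta+O(\theta).$$
This completes the proof of Theorem 2. ∎
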